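\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Expectation propagation gives a lower bound on the partition function of Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The adaptive TAP method, expectation consistent inference and Gaussian expectation propagation lead to the same approximation of the Ising partition function. We prove that this approximation never exceeds the true value when the couplings and the external fields are non-negative. The result holds on every finite graph, at every temperature and at every fixed point, and is the counterpart of Ruozzi's theorem for the Bethe approximation. It implies that the multi-information of a ferromagnet is at most that of the Gaussian vector with the same correlation matrix. Examples with two and three spins show that neither sign condition can be dropped.
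\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the problem of deciding when a variational approximation of the Ising partition function is in fact a bound. The naive mean-field approximation is always a lower bound, and convex relaxations, such as the log-determinant relaxation of \cite{wainwright2006}, give upper bounds. The Bethe approximation, which underlies belief propagation \citep{yedidia2005}, can err in either direction. However, \cite{sudderth2007} conjectured that it is a lower bound for attractive binary models and proved this in special cases, and \cite{ruozzi2012} established the conjecture in full.

A second refinement of mean-field theory is the adaptive TAP method of \cite{opper2001}, which extends the equations of \cite{tap1977} to arbitrary coupling matrices. Its solutions are the fixed points of Gaussian expectation propagation \citep{minka2001}, and its free energy is that of factorized expectation consistent inference \citep{opper2005}. We refer to all three as EP. Roughly speaking, EP treats each single spin exactly and treats the dependence between the spins as if they were jointly Gaussian. In contrast to the Bethe approximation, it therefore accounts for cycles of every length.

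It is natural to ask whether EP, too, is a lower bound for ferromagnets. To our knowledge, this question has remained open. The closest work on the error of EP for binary spins that we know of is by \cite{opper2013}, who expand it in the higher cumulants of the sites. The terms of that expansion take both signs even for ferromagnets. Ruozzi's proof does not carry over directly either, since it describes the Bethe approximation through graph covers, and such covers do not produce the log-determinant that appears in EP.

We answer the question in three steps: (i) We show that the effective coupling between two spins of a ferromagnet grows at most linearly when all bonds at one of them are scaled up. (ii) We deduce that EP is a lower bound for every ferromagnet with non-negative fields. For this we add an auxiliary spin and minimize the error jointly over the model and the approximation. At a hypothetical counterexample, the first-order conditions contradict the inequality from (i). (iii) We show that the bound can fail if the fields have mixed signs or if the couplings are frustrated.

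Section \ref{sec:setting} defines the model and the approximation. The correlation inequality is stated in Section \ref{sec:correlation}, and the lower bound and its consequences in Section \ref{sec:bound}. Section \ref{sec:failure} treats the failure of the bound and Section \ref{sec:examples} contains two examples. All proofs are collected in Appendix \ref{sec:proofs}.

\section{Model and the approximation}\label{sec:setting}

Let $J$ be a symmetric $n \times n$ matrix with zero diagonal and let $h \in \mathbb{R}^n$. The Ising model is the distribution on $\{-1, 1\}^n$ given by
\begin{align}\label{eq:model}
    \mu(\sigma) = \frac{1}{Z} \exp \Big( \sum_{i < j} J_{ij} \sigma_i \sigma_j + \sum_{i} h_i \sigma_i \Big).
\end{align}
The object of interest is the partition function $Z$. Our positive results use only the following condition.

\begin{assumption}\label{assu:ferro}
    We have $J_{ij} \geq 0$ and $h_i \geq 0$ for all $i, j$.
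\end{assumption}

Let $\mathcal{C}_n$ denote the set of positive definite $n \times n$ matrices with unit diagonal, and let
\begin{align*}
    H(x) := - \frac{1 + x}{2} \log \frac{1 + x}{2} - \frac{1 - x}{2} \log \frac{1 - x}{2}
\end{align*}
be the entropy of a spin with mean $x$. For $m \in (-1, 1)^n$ and $R \in \mathcal{C}_n$, write $s_i := (1 - m_i^2)^{1/2}$ and $C := \diag(s) R \diag(s)$. The EP functional is
\begin{align}\label{eq:F}
    F(m, R) := \sum_{i < j} J_{ij} (m_i m_j + C_{ij}) + \sum_i \{ h_i m_i + H(m_i) \} + \frac{1}{2} \log \det R.
\end{align}
The choice $R = I_n$ gives the naive mean-field functional. We call $(m, R)$ a \emph{fixed point} if, for some diagonal matrix $D$, it solves the adaptive TAP equations
\begin{align}\label{eq:tap}
    C^{-1} = D - J, \qquad \artanh m_i = h_i + \sum_j J_{ij} m_j - ( D_{ii} - s_i^{-2} ) m_i, \quad i = 1, \ldots, n.
\end{align}

In the usual description of EP, the constraint $x_i \in \{-1, 1\}$ is replaced by a factor $e^{Q_i(x_i)}$, where $Q_i$ is a polynomial of degree at most two. This produces a Gaussian density
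\begin{align*}
    q(x) = Z_q^{-1} \exp \Big\{ \frac{1}{2} x^\top J x + h^\top x + \sum_i Q_i(x_i) \Big\}
\end{align*}
on $\mathbb{R}^n$, with marginals $q_i$. The polynomials are chosen so that $q_i$ has the same first two moments as the distribution $p_i(\sigma) = Z_i^{-1} q_i(\sigma) e^{-Q_i(\sigma)}$ on $\{-1, 1\}$, and $Z$ is then estimated by $Z_{\mathrm{EP}} := Z_q \prod_i Z_i$. The link between the two descriptions is due to \cite{opper2001, opper2005}, and we record it in the form that we need.

\begin{lemma}\label{lem:ep}
    For arbitrary $J$ and $h$, the following statements hold.
    \begin{itemize}
        \item[(i)] The means and correlation matrices of the moment-matched densities $q$ are exactly the fixed points, and at each of them $\log Z_{\mathrm{EP}} = F(m, R)$.
        \item[(ii)] The function $F$ attains its maximum on $(-1, 1)^n \times \mathcal{C}_n$, and every maximizer is a fixed point.
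    \end{itemize}
\end{lemma}

Hence, EP is a lower bound at all of its fixed points if and only if $F \leq \log Z$ everywhere.

\section{Correlations in the augmented model}\label{sec:correlation}

Following \cite{griffiths1967}, we absorb the fields into an auxiliary spin $\sigma_0$. Let $\theta = (\theta_{ij})_{0 \leq i, j \leq n}$ be the symmetric matrix with zero diagonal that has $\theta_{0i} = h_i$ and $\theta_{ij} = J_{ij}$ for $i, j \geq 1$. Then
\begin{align}\label{eq:augmented}
    Z = Z(\theta) = \frac{1}{2} \sum_{\sigma \in \{-1, 1\}^{n + 1}} \exp \Big( \sum_{0 \leq i < j \leq n} \theta_{ij} \sigma_i \sigma_j \Big),
\end{align}
and Assumption \ref{assu:ferro} says that $\theta \geq 0$ entrywise. We denote by $N_{ij}$ the expectation of $\sigma_i \sigma_j$ in this zero-field model with $n + 1$ spins. In particular, $N_{0i}$ is the mean of $\sigma_i$ under $\mu$.

Our starting point is a variant of the inequality of \cite{ghs1970}, in which one of the two fields may have mixed signs. It follows from the four-replica argument of \cite{ellis1975}, and we claim no novelty for it.

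\begin{lemma}\label{lem:variance}
    Consider two Ising models with the same non-negative couplings and with fields $a$ and $b$, where $a_j \geq |b_j|$ for all $j$. If $Y = \sum_j c_j \sigma_j$ with all $c_j \geq 0$, then $\Var_a(Y) \leq \Var_b(Y)$.
\end{lemma}

The effective coupling between two spins $i$ and $k$, after all other spins have been summed out, is $\artanh N_{ik}$. Lemma \ref{lem:variance} implies that it is a concave function of a common factor multiplying all bonds at $i$. This gives the following inequality.

\begin{theorem}\label{theo:correlation}
    Under Assumption \ref{assu:ferro}, we have for all distinct $i, k \in \{0, \ldots, n\}$ that
    \begin{align}\label{eq:correlation}
        \sum_{j \neq i} \theta_{ij} ( N_{jk} - N_{ij} N_{ik} ) \leq (1 - N_{ik}^2) \artanh N_{ik}.
    \end{align}
\end{theorem}

\begin{remark}\label{rem:tap}
    Let $m$ and $C$ be the true mean and covariance matrix of $\mu$. For $k = 0$, inequality \eqref{eq:correlation} reads
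    \begin{align*}
        \artanh m_i \geq h_i + \sum_j J_{ij} m_j - \frac{m_i}{1 - m_i^2} \sum_j J_{ij} C_{ij}.
    \end{align*}
    A fixed point satisfies the same relation with equality, since $(D - J) C = I_n$ gives $D_{ii} s_i^2 = 1 + \sum_j J_{ij} C_{ij}$. Thus the exact moments of a ferromagnet violate this form of the TAP equations in one direction only.
\end{remark}

\section{The lower bound}\label{sec:bound}

We are now ready to state the main result.

\begin{theorem}\label{theo:main}
    Under Assumption \ref{assu:ferro}, we have
    \begin{align*}
        F(m, R) \leq \log Z \qquad \text{for all } m \in (-1, 1)^n \text{ and } R \in \mathcal{C}_n.
    \end{align*}
    In particular, $Z_{\mathrm{EP}} \leq Z$ at every fixed point.
\end{theorem}

Theorem \ref{theo:main} places no restriction on the graph or on the strength of the couplings, and it covers the symmetry-broken fixed points that appear at low temperature. Moreover, the pair $(m, R)$ is arbitrary, so a valid bound is obtained even from an iteration that has not converged. Together with Lemma \ref{lem:ep}, the theorem shows that the best fixed point always approximates $\log Z$ at least as accurately as the best mean-field solution.

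\begin{remark}
    Both $Z$ and the range of $F$ are unchanged when some of the spins are flipped. The theorem therefore also holds whenever there are signs $\varepsilon_i \in \{-1, 1\}$ such that $\varepsilon_i \varepsilon_j J_{ij} \geq 0$ and $\varepsilon_i h_i \geq 0$ for all $i, j$. We make no claim about structured versions of EP, such as the spanning-tree version of \cite{opper2005}.
\end{remark}

Our first consequence is obtained by evaluating $F$ at the true moments. Let $\mathcal{I}(\mu)$ be the multi-information of $\mu$, that is, the sum of its marginal entropies minus its joint entropy. If $m_\mu$ and $R_\mu$ are the mean and the correlation matrix of $\mu$, then averaging the logarithm of \eqref{eq:model} gives, for arbitrary $J$ and $h$,
\begin{align}\label{eq:information}
    F(m_\mu, R_\mu) - \log Z = \mathcal{I}(\mu) + \frac{1}{2} \log \det R_\mu.
\end{align}

\begin{corollary}\label{cor:information}
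    Under Assumption \ref{assu:ferro}, we have $\mathcal{I}(\mu) \leq - \frac{1}{2} \log \det R_\mu$.
\end{corollary}

The right-hand side is the multi-information of a Gaussian vector with correlation matrix $R_\mu$. \cite{wainwright2006} bound the entropy of an arbitrary binary vector from above by a log-determinant, using the maximum entropy property of the normal distribution. Corollary \ref{cor:information} shows that, for ferromagnets, the first two moments also give a log-determinant bound from below.

The second consequence involves no determinant. It states that the classical TAP functional becomes a lower bound once its Onsager term is damped.

\begin{corollary}\label{cor:tap}
    Let Assumption \ref{assu:ferro} hold and let $-b \leq 0$ be the smallest eigenvalue of $J$. Then, for all $m \in (-1, 1)^n$,
    \begin{align*}
        \log Z \geq F(m, I_n) + \frac{1}{2 (1 + b)} \sum_{i < j} J_{ij}^2 (1 - m_i^2)(1 - m_j^2).
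    \end{align*}
\end{corollary}

\section{When does EP overestimate the partition function?}\label{sec:failure}

Each half of Assumption \ref{assu:ferro} is needed, already in very small systems.

\begin{theorem}\label{theo:failure}
    Each of the following classes contains a model with a fixed point at which $Z_{\mathrm{EP}} > Z$.
    \begin{itemize}
        \item[(i)] The models with $n = 2$, $J_{12} > 0$ and $h_1 > 0 > h_2$.
        \item[(ii)] The models with $n = 3$, $h = 0$ and $J_{12} = J_{13} = J_{23} < 0$.
    \end{itemize}
\end{theorem}

Statement (i) marks a difference between EP and the Bethe approximation, as the theorem of \cite{ruozzi2012} allows fields of any sign. Statement (ii) shows that a single frustrated cycle can reverse the inequality in the absence of fields.

\section{Examples}\label{sec:examples}

Neither the Bethe bound nor the EP bound implies the other. The former is exact on trees, whereas EP is in general not. For the opposite direction, take the Curie--Weiss model with $J_{ij} = \beta/n$ for $i \neq j$, $h = 0$ and $0 < \beta < 1$. Here the mean-field and Bethe values are both $n \log 2 + o(1)$ as $n \rightarrow \infty$. Let all off-diagonal entries of $R$ equal $t/n$, where $t = \beta/(1 - \beta)$. Then
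\begin{align*}
    F(0, R) - n \log 2 \rightarrow \frac{\beta t - t + \log(1 + t)}{2} = - \frac{\beta}{2} - \frac{1}{2} \log (1 - \beta),
\end{align*}
which is the classical limit of $\log Z - n \log 2$. Thus the bound of Theorem \ref{theo:main} determines $Z$ up to a factor $1 + o(1)$, while the factor missed by the other two bounds is unbounded as $\beta \uparrow 1$.

As a second example, let $P(\beta, \eta)$ be the limit of $n^{-1} \log Z$ for the nearest-neighbor model on $\mathbb{Z}^d$ with coupling $\beta \geq 0$ and field $\eta \geq 0$. Let $r$ be any positive, even and continuous function on the torus $[-\pi, \pi]^d$ with $\int r \, d\nu = 1$, where $\nu$ is the uniform probability measure. Apply Theorem \ref{theo:main} on periodic boxes, with all $m_i$ equal to $x \in (-1, 1)$ and with the translation-invariant correlation matrix whose eigenvalues are proportional to the values of $r$. In the limit we obtain
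\begin{align*}
    P(\beta, \eta) \geq H(x) + \eta x + \beta d x^2 + \int \Big\{ \beta (1 - x^2) r(\omega) \sum_{a = 1}^d \cos \omega_a + \frac{1}{2} \log r(\omega) \Big\} \, d\nu(\omega).
\end{align*}
The supremum of the integral over $r$ is the pressure of the spherical model of \cite{berlin1952} at coupling $\beta (1 - x^2)$, normalized to vanish at zero coupling. Hence, this pressure can be added to the mean-field functional without losing the lower bound, in every dimension and at every temperature.

\appendix

\section{Proofs of the main results}\label{sec:proofs}

We first express $F$ in the augmented coordinates. The map
\begin{align*}
    (m, R) \mapsto M := \begin{pmatrix} 1 & m^\top \\ m & C + m m^\top \end{pmatrix}
\end{align*}
is a bijection from $(-1, 1)^n \times \mathcal{C}_n$ onto $\mathcal{C}_{n + 1}$, where the rows and columns of $M$ are indexed by $0, \ldots, n$. By the Schur complement formula, $\det M = \det R \, \prod_i (1 - m_i^2)$. Define the even function
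\begin{align*}
    \psi(x) := H(x) - \log 2 - \frac{1}{2} \log (1 - x^2), \qquad x \in (-1, 1).
\end{align*}
Then \eqref{eq:F} becomes
\begin{align}\label{eq:FM}
    F = n \log 2 + \sum_{0 \leq i < j \leq n} \theta_{ij} M_{ij} + \frac{1}{2} \log \det M + \sum_{i = 1}^n \psi(M_{0i}).
\end{align}
Since $\psi'(0) = 0$ and $\psi''(x) = 2 x^2/(1 - x^2)^2$, we have
\begin{align}\label{eq:psi}
    \psi'(x) = \frac{x}{1 - x^2} - \artanh x > 0 \qquad \text{for } x \in (0, 1).
\end{align}
We regard $\mathcal{C}_{n + 1}$ as an open set in the coordinates $M_{ij}$, $i < j$. The derivative of $\frac{1}{2} \log \det M$ with respect to $M_{ij}$ is then $(M^{-1})_{ij}$.

\begin{proof}[Proof of Lemma \ref{lem:ep}]
    \textbf{Statement (i):} Constant terms in the $Q_i$ cancel in $Z_{\mathrm{EP}}$, so write $Q_i(x) = a_i x - D_{ii} x^2/2$. The density $q$ has covariance matrix $C = (D - J)^{-1}$, and its mean satisfies $(D - J) m = h + a$. The second moments of $q_i$ and $p_i$ agree if and only if $C_{ii} = 1 - m_i^2$. The first moments agree if and only if $\artanh m_i = m_i/C_{ii} - a_i$. Eliminating $a$ gives \eqref{eq:tap}. Conversely, a solution of \eqref{eq:tap} determines $a$ in the same way.

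    Let $\mathcal{H}$ denote differential entropy. Averaging $\log q$ under $q$ and $\log p_i$ under $p_i$ gives
    \begin{align*}
        \log Z_q &= \mathcal{H}(q) + \mathrm{E}_q \Big( \frac{1}{2} x^\top J x + h^\top x \Big) + \sum_i \mathrm{E}_{q_i} Q_i, \\
        \log Z_i &= H(m_i) + \mathrm{E}_{p_i} (\log q_i - Q_i) = H(m_i) - \mathcal{H}(q_i) - \mathrm{E}_{q_i} Q_i,
    \end{align*}
    where the last step uses that $\log q_i - Q_i$ has degree at most two. Adding these and using $\mathcal{H}(q) - \sum_i \mathcal{H}(q_i) = \frac{1}{2} \log \det R$ yields $\log Z_{\mathrm{EP}} = F(m, R)$.

    \textbf{Statement (ii):} The function $F$ extends continuously to $[-1, 1]^n \times \mathcal{C}_n$ and tends to $-\infty$, uniformly in $m$, as $\det R \rightarrow 0$. Hence, it has a maximizer on this larger set. Suppose that the maximizer has $|m_i| = 1$, and replace the off-diagonal entries in row and column $i$ of $R$ by zeros. This leaves $C$ unchanged, as $s_i = 0$, and does not decrease $\det R$, by Fischer's inequality. The new pair is therefore also a maximizer. For the new $R$, the dependence of $F$ on $m_i$ is through $H(m_i)$ plus an affine function. As $H'$ is infinite at $\pm 1$, this is not maximized at an endpoint, a contradiction.

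    At a maximizer, the derivatives of \eqref{eq:FM} vanish. The lower right block of $M^{-1}$ is $C^{-1}$ and $(M^{-1})_{0i} = -(C^{-1} m)_i$. Thus $C^{-1} = D - J$ for a diagonal $D$, and $(C^{-1} m)_i = h_i + \psi'(m_i)$. These are the equations \eqref{eq:tap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:variance}]
    Let $\sigma^1, \ldots, \sigma^4$ be independent, the first two drawn with field $a$ and the last two with field $b$. At every site apply the orthogonal transformation
    \begin{align*}
        \alpha &= \tfrac{1}{2} (\sigma^1 + \sigma^2 + \sigma^3 + \sigma^4), & \beta &= \tfrac{1}{2} (\sigma^1 + \sigma^2 - \sigma^3 - \sigma^4), \\
        \gamma &= \tfrac{1}{2} (\sigma^1 - \sigma^2 + \sigma^3 - \sigma^4), & \delta &= \tfrac{1}{2} (- \sigma^1 + \sigma^2 + \sigma^3 - \sigma^4).
    \end{align*}
    Denoting the couplings by $J_{jl}$, the joint weight of the four copies is the exponential of
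    \begin{align*}
        \sum_{j < l} J_{jl} (\alpha_j \alpha_l + \beta_j \beta_l + \gamma_j \gamma_l + \delta_j \delta_l) + \sum_j \{ (a_j + b_j) \alpha_j + (a_j - b_j) \beta_j \},
    \end{align*}
    which is a polynomial with non-negative coefficients.

    At a single site, the sixteen values of $(\alpha, \beta, \gamma, \delta)$ fall into two sets. The first consists of the eight vectors with one entry $\pm 2$ and three entries zero. The sum of any monomial over this set is non-negative. The second is the multiplicative group of the eight vectors in $\{-1, 1\}^4$ with $\alpha \beta \gamma \delta = 1$. A monomial is a character of this group, so its sum is $0$ or $8$. Expanding the exponential and summing site by site, we find that every monomial in the new variables has non-negative expectation.

    Let $Y^\ell := c^\top \sigma^\ell$. Since $\gamma + \delta = \sigma^3 - \sigma^4$ and $\gamma - \delta = \sigma^1 - \sigma^2$, we conclude that
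    \begin{align*}
        0 \leq 4 \, \mathrm{E} \{ (c^\top \gamma)(c^\top \delta) \} = \mathrm{E} (Y^3 - Y^4)^2 - \mathrm{E} (Y^1 - Y^2)^2 = 2 \Var_b(Y) - 2 \Var_a(Y).
    \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:correlation}]
    Multiply all couplings $\theta_{ij}$, $j \neq i$, by a common factor $\lambda \geq 0$, and let $N_{ik}(\lambda)$ be the resulting correlation. The augmented model is invariant under flipping all spins, so $N_{ik}(\lambda)$ is the conditional mean of $\sigma_i$ given $\sigma_k = 1$. With $V := \{0, \ldots, n\} \setminus \{i, k\}$, define
    \begin{align*}
        K(x) := \log \sum_{\sigma \in \{-1, 1\}^V} \exp \Big\{ \sum_{j, l \in V, \, j < l} \theta_{jl} \sigma_j \sigma_l + \sum_{j \in V} (\theta_{jk} + x \theta_{ij}) \sigma_j \Big\},
    \end{align*}
    where $K = 0$ if $V$ is empty. Given $\sigma_k = 1$, the odds of $\sigma_i = 1$ against $\sigma_i = -1$ are $\exp \{ 2 \lambda \theta_{ik} + K(\lambda) - K(-\lambda) \}$. Consequently,
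    \begin{align*}
        g(\lambda) := \artanh N_{ik}(\lambda) = \lambda \theta_{ik} + \frac{1}{2} \{ K(\lambda) - K(-\lambda) \}.
    \end{align*}
    Now $K''(x)$ is the variance of $\sum_{j \in V} \theta_{ij} \sigma_j$ in the model on $V$ with fields $\theta_{jk} + x \theta_{ij}$. As $\theta_{jk} + \lambda \theta_{ij} \geq |\theta_{jk} - \lambda \theta_{ij}|$, Lemma \ref{lem:variance} gives $K''(\lambda) \leq K''(-\lambda)$. Hence, $g$ is concave on $[0, \infty)$, and $g(0) = 0$ implies that $g'(1) \leq g(1)$. Finally, differentiating the Gibbs expectation at $\lambda = 1$ gives
    \begin{align*}
        (1 - N_{ik}^2) g'(1) = \sum_{j \neq i} \theta_{ij} \Cov(\sigma_i \sigma_k, \sigma_i \sigma_j) = \sum_{j \neq i} \theta_{ij} (N_{jk} - N_{ij} N_{ik}),
    \end{align*}
    and \eqref{eq:correlation} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
    Fix $\kappa \in (0, 1)$. For $\theta \geq 0$ and $M \in \mathcal{C}_{n + 1}$, define
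    \begin{align*}
        S(M) &:= n \log 2 + \frac{1}{2} \log \det M + \kappa \sum_{i = 1}^n \psi(M_{0i}), \\
        G(\theta, M) &:= \log Z(\theta) - \sum_{0 \leq i < j \leq n} \theta_{ij} M_{ij} - S(M).
    \end{align*}
    We show that $G \geq 0$ everywhere. By \eqref{eq:FM}, the theorem then follows by letting $\kappa \uparrow 1$ with $\theta$ and $M$ fixed. Suppose, on the contrary, that $G$ takes a negative value.

    \textbf{Step 1: $G$ attains its minimum.} With $(m, R)$ the pair corresponding to $M$, Hadamard's inequality and $H \leq \log 2$ give
    \begin{align*}
        \frac{1}{2} \log \det M + \sum_{i} \psi(M_{0i}) = \frac{1}{2} \log \det R + \sum_i \{ H(m_i) - \log 2 \} \leq 0.
    \end{align*}
    Therefore,
    \begin{align}\label{eq:Sbound}
        S(M) \leq n \log 2 + \frac{1 - \kappa}{2} \log \det M \leq n \log 2.
    \end{align}
    Keeping only the two constant configurations in \eqref{eq:augmented} shows that $\log Z(\theta) \geq \sum_{i < j} \theta_{ij}$. Thus, on the set $\{ G \leq 0 \}$,
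    \begin{align}\label{eq:sublevel}
        0 \leq \sum_{i < j} \theta_{ij} (1 - M_{ij}) \leq S(M) \leq n \log 2.
    \end{align}
    On this set, \eqref{eq:Sbound} and $S(M) \geq 0$ give $\det M \geq 2^{-2n/(1 - \kappa)}$, which confines $M$ to a compact subset of $\mathcal{C}_{n + 1}$. There the numbers $1 - M_{ij}$, $i \neq j$, are bounded away from zero, so that $\theta$ is bounded by \eqref{eq:sublevel}. By continuity, $\{ G \leq 0 \}$ is compact, and $G$ has a global minimizer $(\theta, M)$ with $G(\theta, M) < 0$. From now on, $N$ refers to the correlations of the model with this $\theta$.

    \textbf{Step 2: first-order conditions.} We have $\partial G / \partial \theta_{ij} = N_{ij} - M_{ij}$. Minimality over $\theta \geq 0$ therefore gives
    \begin{align}\label{eq:kkt}
        M_{ij} \leq N_{ij} \text{ for all } i, j, \qquad M_{ij} = N_{ij} \text{ whenever } \theta_{ij} > 0.
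    \end{align}
    These are the usual optimality conditions for fitting a ferromagnet to prescribed moments, cf.\ \cite{lauritzen2021}. Next, write $w_{ij} := -(M^{-1})_{ij}$ for $i \neq j$. Minimality over $M$ gives, for distinct $i, j \geq 1$,
    \begin{align}\label{eq:w}
        w_{ij} = \theta_{ij}, \qquad w_{i0} = \theta_{i0} + \kappa \psi'(M_{i0}).
    \end{align}
    For $k \neq i$, the entries $(i, i)$ and $(i, k)$ of the identity $M^{-1} M = I_{n + 1}$ read
    \begin{align*}
        (M^{-1})_{ii} = 1 + \sum_{j \neq i} w_{ij} M_{ij}, \qquad (M^{-1})_{ii} M_{ik} = \sum_{j \neq i} w_{ij} M_{jk}.
    \end{align*}
    Eliminating $(M^{-1})_{ii}$, we obtain
    \begin{align}\label{eq:gaussian}
        \sum_{j \neq i} w_{ij} (M_{jk} - M_{ij} M_{ik}) = M_{ik}.
    \end{align}

    \textbf{Step 3: transferring the correlation inequality to $M$.} Let $i, k$ be any pair with $\theta_{ik} > 0$. Then $0 < N_{ik} < 1$. Indeed, when the exponential in the numerator of $N_{ik}$ is expanded, every monomial in the spins has a non-negative sum, and the term $\theta_{ik} \sigma_i \sigma_k$ contributes a positive amount. By \eqref{eq:kkt}, we have $M_{ik} = N_{ik}$. Moreover, for every $j$ with $\theta_{ij} > 0$, we have $M_{ij} = N_{ij}$ and $M_{jk} \leq N_{jk}$. Theorem \ref{theo:correlation} thus implies that
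    \begin{align}\label{eq:transfer}
        0 < M_{ik} < 1 \quad \text{and} \quad \sum_{j \neq i} \theta_{ij} (M_{jk} - M_{ij} M_{ik}) \leq (1 - M_{ik}^2) \artanh M_{ik}.
    \end{align}

    \textbf{Step 4: the minimizer has no fields.} Suppose that $\theta_{i0} > 0$ for some $i \geq 1$, and put $x := M_{i0} \in (0, 1)$. Take $k = 0$ in \eqref{eq:gaussian}, where the term $j = 0$ equals $w_{i0} (1 - x^2)$. By \eqref{eq:w} and \eqref{eq:psi},
    \begin{align*}
        \sum_{j \neq i} \theta_{ij} (M_{j0} - M_{ij} M_{i0}) &= x - \kappa (1 - x^2) \psi'(x) \\
        &> x - (1 - x^2) \psi'(x) = (1 - x^2) \artanh x.
    \end{align*}
    This contradicts \eqref{eq:transfer}. Hence, $\theta_{i0} = 0$ for all $i \geq 1$.

    It follows that $N_{i0} = 0$, and \eqref{eq:kkt} gives $M_{i0} \leq 0$ for all $i \geq 1$. Let $\tilde{M} \in \mathcal{C}_{n + 1}$ be obtained from $M$ by changing the signs of the off-diagonal entries in row and column $0$. Since $\psi$ is even, $\det \tilde{M} = \det M$ and all $\theta_{i0}$ vanish, the pair $(\theta, \tilde{M})$ is also a minimizer. Applying \eqref{eq:kkt} to it gives $-M_{i0} \leq 0$. Thus $M_{i0} = 0$ for all $i \geq 1$, and \eqref{eq:w} reduces to $w_{ij} = \theta_{ij}$ for all $i \neq j$.

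    \textbf{Step 5: the minimizer has no couplings.} Suppose that $\theta_{ik} > 0$ for some $i, k \geq 1$, and put $x := M_{ik} \in (0, 1)$. As $w = \theta$, relations \eqref{eq:gaussian} and \eqref{eq:transfer} give $x \leq (1 - x^2) \artanh x$, which contradicts \eqref{eq:psi}.

    We have shown that $\theta = 0$. But then $G(\theta, M) = n \log 2 - S(M) \geq 0$ by \eqref{eq:Sbound}. This contradicts $G(\theta, M) < 0$ and proves that $F \leq \log Z$. The claim about $Z_{\mathrm{EP}}$ follows from Lemma \ref{lem:ep}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:information}]
    As $\mu$ has full support, $m_\mu \in (-1, 1)^n$ and $R_\mu \in \mathcal{C}_n$. The claim follows from \eqref{eq:information} and Theorem \ref{theo:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tap}]
    Let $B := \diag(s) J \diag(s)$, $t := 1/(1 + b)$ and $R := I_n + t B$. The matrix $B$ has zero diagonal and eigenvalues at least $-b$. The eigenvalues of $R$ are therefore at least $1 - tb = t$, so that $R \in \mathcal{C}_n$. For $1 + x \geq t$ we have $\log(1 + x) \geq x - x^2/(2t)$, because the difference of the two sides vanishes at zero and has derivative $x \{ 1/t - 1/(1 + x) \}$. Summing over the eigenvalues of $tB$ gives $\log \det R \geq - t \tr(B^2)/2$. Hence,
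    \begin{align*}
        F(m, R) - F(m, I_n) = \frac{t}{2} \tr(B^2) + \frac{1}{2} \log \det R \geq \frac{t}{4} \tr(B^2) = \frac{t}{2} \sum_{i < j} J_{ij}^2 s_i^2 s_j^2,
    \end{align*}
    and Theorem \ref{theo:main} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:failure}]
    By Lemma \ref{lem:ep}, it suffices to find models for which the right-hand side of \eqref{eq:information} is positive.

    \textbf{Statement (i):} Fix $-1 < m_2 < 0 < m_1 < 1$, let $\pi$ be the product distribution with these means, and put $\xi_i := (\sigma_i - m_i)/s_i$. For small $\rho > 0$, the distribution $\mu := (1 + \rho \xi_1 \xi_2) \pi$ has full support, means $m_i$ and correlation $\rho$. Every distribution on $\{-1, 1\}^2$ with full support has the form \eqref{eq:model}, and $J_{12}$ has the sign of the correlation. Moreover, $h_i \rightarrow \artanh m_i$ as $\rho \rightarrow 0$, so that $h_1 > 0 > h_2$ for small $\rho$.

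    Now $\mathcal{I}(\mu) = \mathrm{E}_\pi \{ (1 + u) \log (1 + u) \}$ with $u = \rho \xi_1 \xi_2$. Using $(1 + u) \log(1 + u) = u + u^2/2 - u^3/6 + O(u^4)$ and $\mathrm{E}_\pi \xi_i^3 = -2 m_i/s_i$, we get
    \begin{align*}
        \mathcal{I}(\mu) + \frac{1}{2} \log (1 - \rho^2) = - \frac{2 m_1 m_2}{3 s_1 s_2} \rho^3 + O(\rho^4),
    \end{align*}
    which is positive for small $\rho$.

    \textbf{Statement (ii):} As the common coupling tends to $-\infty$, the distribution $\mu$ converges to the uniform distribution on the six non-constant configurations. The means are zero and the correlations tend to $-1/3$. Hence, $\mathcal{I}(\mu) \rightarrow \log(4/3)$ and $\det R_\mu \rightarrow 16/27$, and the right-hand side of \eqref{eq:information} tends to $\frac{1}{2} \log (256/243) > 0$.
\end{proof}

\end{document}
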